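\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\thetatwo}{\ensuremath{\Theta_2^p}}
\newcommand{\sigmatwo}{\ensuremath{\Sigma_2^p}}
\newcommand{\elec}{\ensuremath{\mathcal E}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\prob}[3]{\par\smallskip\noindent{\bf Name:} #1\par
\noindent{\bf Given:} #2\par\noindent{\bf Question:} #3\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\sloppy

\title{The Complete Complexity of Control in\\ Kemeny, Young, and Dodgson Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When finding the winner of an election is already hard, changing the winner can be harder still. Fitzsimmons, Hemaspaandra, Hoover, and Narv\'aez showed that several control problems for Kemeny, Young, and Dodgson elections are \sigmatwo-complete, and conjectured that all the standard ones are. We classify all 44 standard control types for each of the three systems. Of these 132 problems, 110 are \sigmatwo-complete and 22 are in P. The conjecture holds for every control type other than destructive control by partition of candidates, with or without runoff. There the complexity depends on the election system, the tie-handling rule, and the winner model. We also show that Kemeny manipulation is \sigmatwo-complete, even with one manipulator, which proves a conjecture of Fitzsimmons and Hemaspaandra.
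\end{abstract}

\section{Introduction}

The organizer of an election can often influence its result without changing any vote, by deciding who runs, who votes, or how the contest is divided into rounds. Bartholdi, Tovey, and Trick~\cite{btt-control} asked how hard it is to use such control to make a candidate win, and Hemaspaandra, Hemaspaandra, and Rothe~\cite{hhr-destructive} asked how hard it is to make a candidate lose. This line of work has produced a standard list of 44 control types (see Carleton et al.~\cite{carleton}).

For most familiar election systems all of these problems lie in \np. The systems of Kemeny, Young, and Dodgson are different, because their winner problems are \thetatwo-complete~\cite{hsv,rsv,hhr-dodgson}. Fitzsimmons, Hemaspaandra, Hoover, and Narv\'aez~\cite{fhhn} observed that control for these systems is in \sigmatwo. They proved completeness for five constructive problems: adding candidates for Kemeny, adding and deleting voters for Young, and adding and deleting candidates for Dodgson. They also handled two nonstandard variants for Kemeny, one with incomplete votes and one with undeletable candidates. They conjectured that every standard control problem for the three systems is \sigmatwo-complete.

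Later work has dealt with related problems. Fitzsimmons and Hemaspaandra~\cite{fh} proved \sigmatwo-completeness for deleting candidates so as to obtain a given Kemeny consensus, and for Slater manipulation with weighted candidates. They recorded that Kemeny voter control was still open, and conjectured that Kemeny manipulation is \sigmatwo-complete. Jain and Thakur~\cite{jt} study attacks whose goal is a low Kemeny score. Peters~\cite{peters} and Madarasi~\cite{madarasi} show that Kemeny aggregation is hard with three voters. In the more expressive setting of judgment aggregation, \sigmatwo-completeness results for the Kemeny procedure are due to de~Haan~\cite{dehaan}.

This paper settles both conjectures. Our contributions are as follows.
\begin{itemize}
\item For all three systems we prove \sigmatwo-completeness of every constructive control type, every type of voter control (including partition), and destructive control by adding or deleting candidates.

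\item We classify the remaining types, which concern destructive control by partition of candidates. Of these 24 problems, 22 are in \p, so the conjecture of~\cite{fhhn} fails for them unless $\p=\np$. The other two are \sigmatwo-complete. In particular, there is a Dodgson control problem that is in \p\ if the goal is to prevent a unique win and \sigmatwo-complete if the goal is to prevent any win.

\item We prove that Kemeny manipulation and Kemeny bribery are \sigmatwo-complete, even when only one vote may be chosen.
\end{itemize}

\section{Preliminaries}

An election $(C,V)$ has a candidate set $C$ and a collection $V$ of voters, each with a linear order on $C$. When the voters are understood, we name a subelection by its set of candidates, and vice versa. The \emph{margin} of $c$ over $d$ is the number of voters ranking $c$ above $d$ minus the number ranking $d$ above $c$. We say that $c$ \emph{beats} $d$ if this margin is positive and \emph{ties} $d$ if it is zero. A \emph{Condorcet winner} beats all other candidates, and a \emph{weak Condorcet winner} beats or ties all of them. In a displayed vote, a set stands for its members in a fixed order, and ``$\cdots$'' stands for the candidates not otherwise listed. We define the three systems as in~\cite{fhhn}.

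A \emph{Kemeny consensus} is a ranking with the fewest pairwise disagreements with the voters. The Kemeny winners are the candidates that come first in some consensus.

A set of voters \emph{supports} $c$ if $c$ is a weak Condorcet winner among those voters. The \emph{Young score} of $c$ is the largest size of a set of voters supporting $c$, and the highest score wins. This score is at most twice the number of voters who rank $c$ above any one rival. It is at least $2r$ if $r$ voters rank $c$ first and there are at least $2r$ voters.

The \emph{Dodgson score} of $c$ is the least number of swaps of adjacent candidates in votes that makes $c$ a Condorcet winner, and the lowest score wins. It suffices to consider swaps that raise $c$. If the margin of $d$ over $c$ is $M\ge0$, then $c$ must pass $d$ in $\lfloor M/2\rfloor+1$ votes, and we say that $c$ \emph{needs} this many votes over $d$.

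In all three systems a Condorcet winner is the unique winner, and two-candidate elections are decided by majority, with both candidates winning a tie.

The agent exercising control is called the chair. A typical control problem is the following.

\prob{\elec-CCDV (constructive control by deleting voters)}
{An election $(C,V)$, a candidate $p\in C$, and a limit $k$.}
{Can the chair make $p$ an \elec\ winner by removing at most $k$ voters?}

There are eleven standard actions. Five of them are adding at most $k$ candidates from a given pool (AC), adding any number of candidates from the pool (UAC), deleting at most $k$ candidates other than $p$ (DC), adding at most $k$ voters from a given pool (AV), and deleting at most $k$ voters (DV). The other six use a first round to select the candidates for a final, in which all voters vote.
\begin{itemize}
\item In \emph{partition of candidates} (PC) the chair splits $C$ into $C_1$ and $C_2$. The final is between the survivors of $C_1$ and all of $C_2$.
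\item In \emph{runoff partition of candidates} (RPC) the final is between the survivors of $C_1$ and the survivors of $C_2$.
\item In \emph{partition of voters} (PV) the chair splits $V$ into $V_1$ and $V_2$. The final is between the survivors of $(C,V_1)$ and those of $(C,V_2)$.
\end{itemize}
Each of these comes with one of two tie-handling rules. Under \emph{ties promote} (TP) all winners of a subelection survive. Under \emph{ties eliminate} (TE) only a unique winner survives.

The goal is either \emph{constructive} (prefix CC), to make $p$ a winner, or \emph{destructive} (prefix DC), to keep $p$ from being a winner. This is the \emph{nonunique-winner model}, which is the one used in~\cite{fhhn}. Replacing ``a winner'' by ``the unique winner'' gives the \emph{unique-winner model}. In total there are $11\cdot2\cdot2=44$ types. We assume that input elections have at least one voter.

\paragraph{Computational Complexity}
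Recall that $\sigmatwo=\np^{\np}$ and that $\thetatwo\subseteq\p^{\np}$. Our reductions are polynomial-time many-one reductions from the \sigmatwo-complete problem QSAT$_2$~\cite{stockmeyer,wrathall}. Throughout, we fix an instance
\[
\Phi=\exists x_1\cdots\exists x_n\,\neg\,\exists y_1\cdots\exists y_n\;\phi,
\]
where $\phi$ is a conjunction of $m$ clauses. By the usual padding, we assume that $n\ge3$ and that each clause has three literals, on distinct variables. A \emph{witness} is an assignment to the $x$-variables that has no extension satisfying $\phi$. So $\Phi$ is true exactly when it has a witness.

\section{Complexity Results}

As noted in~\cite{fhhn}, all of our control problems are in \sigmatwo: guess the action of the chair, and compute the winners of each round with an \np\ oracle. Our main theorem determines when this bound is tight. It is summarized in Table~\ref{tbl:results}.

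\begin{theorem}\label{thm:main}
For Kemeny, Young, and Dodgson elections, every standard control type other than destructive PC and destructive RPC is \sigmatwo-complete. Destructive PC and RPC are in \p, except for Dodgson elections under TP in the nonunique-winner model, where both are \sigmatwo-complete.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The classification. An entry \sigmatwo\ means \sigmatwo-complete. Each row covers all goals, tie-handling rules, and winner models that it does not specify.}
\label{tbl:results}
\smallskip
\begin{tabular}{l|ccc}
 & Kemeny & Young & Dodgson\\ \hline
AC, UAC, DC & \sigmatwo & \sigmatwo & \sigmatwo\\
AV, DV, PV & \sigmatwo & \sigmatwo & \sigmatwo\\
Constructive PC, RPC & \sigmatwo & \sigmatwo & \sigmatwo\\ \hline
Destructive PC, RPC: TE & P & P & P\\
Destructive PC, RPC: TP, unique & P & P & P\\
Destructive PC, RPC: TP, nonunique & P & P & \sigmatwo
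\end{tabular}
\end{table}

We begin with the polynomial-time cases. We then show that two constructions per system yield nearly all of the hardness results, and give these constructions for Kemeny. Those for Young and Dodgson are in the appendix.

\subsection{The Easy Cases}

Destructive partition of candidates is closely tied to the question of whether $p$ fails in some subset of the candidates. This connection is known~\cite{fhhr,hhm}, and Menton and Singh~\cite{ms} used it to obtain a similar test for Schulze elections. The case that needs a separate argument is TP in the unique-winner model.

\begin{theorem}\label{thm:easy}
Consider destructive PC or RPC against a candidate $p$.
\begin{enumerate}
\item For all three systems, under TE or in the unique-winner model, the chair can succeed if and only if $p$ is not a Condorcet winner.
\item For Kemeny and Young, under TP in the nonunique-winner model, the chair can succeed if and only if $p$ is not a weak Condorcet winner.
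\end{enumerate}
\end{theorem}

\begin{proof}
A Condorcet winner is the unique winner of every subset containing it, and so cannot be stopped. For Kemeny and Young, a weak Condorcet winner wins every subset containing it. (For Kemeny, moving it to the top of a ranking cannot increase the number of disagreements.) If $q$ beats $p$, then $C_1=\{p,q\}$ eliminates $p$. Under TE this also works if $q$ ties $p$.

It remains to show that the chair succeeds under TP in the unique-winner model when $p$ is a weak Condorcet winner and the set $T$ of candidates tied with $p$ is nonempty.

\emph{Kemeny.} Take $C_1=C-T$ and $C_2=T$. The final consists of $p$ and a nonempty subset of $T$. Since $p$ ties every other finalist, moving $p$ to the bottom of a consensus gives a consensus. So some other candidate wins.

\emph{Young.} Take $q\in T$, $C_1=C-\{q\}$, and $C_2=\{q\}$. The survivors of $C_1$ are its weak Condorcet winners, which include $p$ and all tie each other. If $q$ beats all of them other than $p$, then $q$ is a weak Condorcet winner of the final. Otherwise, a survivor other than $p$ that $q$ does not beat is one.

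\emph{Dodgson.} Suppose first that $q$ beats $q'$ for some $q,q'\in T$, and take $C_1=\{p,q,q'\}$. Here $p$ has score at least $2$. Half of the voters rank $p$ above $q$, and fewer than half rank $q'$ above $q$, so some vote is $p>q>q'$. Hence $q$ has score $1$, and $p$ is eliminated.

Otherwise take $C_1=C-T$ and $C_2=T$. The final has $r\ge2$ candidates who all tie each other, so every score is at least $r-1$. Since $p$ is not last in every vote, some other finalist is last in some vote. Raising it to the top of that vote makes it a Condorcet winner with $r-1$ swaps, so it wins.
\end{proof}

\subsection{Two Gadgets}

In each reduction two candidates $h$ and $t$ compete. Informally, $h$ does well if a choice of $x$-literals extends to a satisfying assignment, and $t$ sets the threshold that $h$ must meet.

A \emph{candidate gadget} for $\Phi$ is an election with candidate set $C\cup\{p\}$, where $p\notin C$ and $C$ is the disjoint union of sets $F$, $O$, and $\{t\}$ with $h\in F$, such that the following hold.
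\begin{description}
\item[(C1)] If $\Phi$ is true, then $t$ is the unique winner of $F\cup X\cup\{t\}$ for some $X\subseteq O$.
\item[(C2)] If $\Phi$ is false and at most $|O|+1$ candidates are deleted from $C$, then $t$ is not a winner of what remains of $C$, and $h$ is the unique winner unless it was deleted.
\item[(C3)] Candidate $p$ beats every member of $O\cup\{t\}$, and $p$ is not a winner of any subset that meets $F$.
\end{description}

\begin{lemma}\label{lem:cand}
Suppose that for one of our systems a candidate gadget is computable from $\Phi$ in polynomial time. Then constructive and destructive AC, UAC, and DC, as well as constructive PC and RPC under both tie-handling rules, are \sigmatwo-hard in both winner models.
\end{lemma}

\begin{proof}
For adding, register $F\cup\{t\}$ and let $O$ be the pool. For deleting, start with $C$. Let the limit be $|O|$. By (C1) and (C2), in either winner model, the chair can make $t$ win exactly when $\Phi$ is true, and can make $h$ lose exactly when $\Phi$ is true.

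For partition, use $C\cup\{p\}$ with preferred candidate $p$. If $\Phi$ is true, take $C_1=F\cup X\cup\{t\}$. Then $t$ is the only survivor of $C_1$, and $p$ is the Condorcet winner of $C_2$ and of the final.

Now let $\Phi$ be false, and suppose that $p$ wins the final. The part containing $p$ avoids $F$. Indeed, either $p$ won that part or the entire part entered the final, and (C3) applies in both cases. So the other part contains $F$. If that part goes directly to the final, then $h$ is a finalist. If it holds a first round, then $h$ is its unique winner by (C2), and is again a finalist. This contradicts (C3).
\end{proof}

A \emph{voter gadget} for $\Phi$ is an election with distinguished candidates $h,t,g$ and voters $V\cup B$, where $V$ and $B$ are disjoint, together with a set $O\subseteq V$ of $2n$ voters, such that the following hold.
\begin{description}
\item[(V1)] If $\Phi$ is true, then for some $Y\subseteq O$ with $|Y|=n$, candidate $t$ is the unique winner of $V-Y$ and $g$ is the unique winner of $Y\cup B$.
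\item[(V2)] If $\Phi$ is false, then $h$ is the unique winner of $(V-Y)\cup B'$ for all $Y\subseteq V$ with $|Y|\le2n$ and all $B'\subseteq B$.
\item[(V3)] In $V\cup B$, candidate $h$ is the Condorcet winner and $t$ beats $g$.
\item[(V4)] If $V\cup B$ is split into two parts, each with more than $2n$ voters from $V$, then $h$ is the unique winner of one of the parts.
\end{description}

\begin{lemma}\label{lem:voter}
Suppose that for one of our systems a voter gadget is computable from $\Phi$ in polynomial time. Then constructive and destructive AV, DV, PV-TE, and PV-TP are \sigmatwo-hard in both winner models.
\end{lemma}

\begin{proof}
For AV, register $V-O$ and let $O$ be the pool. For DV, start with $V$. In both cases let the limit be $2n$. For PV, use $V\cup B$. It suffices to show that some action makes $t$ the unique winner if $\Phi$ is true, and that every action leaves $h$ the unique winner if $\Phi$ is false. For AV and DV this follows from (V1) and (V2).

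Consider PV. If $\Phi$ is true, the parts $V-Y$ and $Y\cup B$ lead to the final $\{t,g\}$, in which $t$ beats $g$. Suppose that $\Phi$ is false. If some part has at most $2n$ voters from $V$, then $h$ is the unique winner of the other part by (V2). If not, (V4) applies. Either way $h$ reaches the final, where it is the Condorcet winner.
\end{proof}

For Kemeny and Dodgson, the conditions specific to partition will follow from a count of first places.

\begin{observation}\label{obs:count}
Suppose that $|V|>4n$, that every voter in $V$ ranks $g$ last, and that more than $|V|/2-n$ of them rank $h$ first. Let $B$ consist of $2n$ voters who rank $g$ first and $h$ second. Then (V3) and (V4) hold, and $g$ is the unique winner of $Y\cup B$ for every $Y\subseteq V$ with $|Y|=n$.
\end{observation}

\begin{proof}
Consider a set containing $a$ voters from $V$ who rank $h$ first, $\ell$ other voters from $V$, and $b$ voters from $B$. The margin of $h$ over $g$ is $a+\ell-b$, and its margin over any other candidate is at least $a+b-\ell$. Both quantities are positive for $V\cup B$, where $t$ also beats $g$. This gives (V3). For a partition as in (V4), the first quantity is positive in both parts and the second in at least one, and $h$ is the Condorcet winner of that part. Finally, a majority of $Y\cup B$ ranks $g$ first.
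\end{proof}

\subsection{Kemeny}

We describe elections by weighted arcs, allowing parallel and opposite arcs. A ranking \emph{violates} the arc $c\to d$ if it puts $d$ above $c$, and its \emph{cost} is the total weight of the arcs it violates. If the net weight from $c$ to $d$ equals the margin of $c$ over $d$ for every pair, then the Kemeny consensuses are the rankings of minimum cost.

Even weights of polynomial size can be realized by McGarvey's method~\cite{mcgarvey}. To add $2$ to the margin of $c$ over $d$ and leave all other pairs alone, take a vote with $c$ directly above $d$, together with its reverse with $c$ and $d$ exchanged. If $d\ne h$, we can start the first vote with $h$. Then exactly one of the two votes ranks $h$ first.

The construction below borrows from Conitzer~\cite{conitzer} the idea of fixing the order of the variables and letting a clause candidate sit at one variable that satisfies it. A switch variable that determines the winner was used in~\cite{fh}. The additional feature we need is that the outcome survives arbitrary small changes to the margins and arbitrary deletions of a few candidates.

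\paragraph{The construction}
Fix $k\ge0$, and put $J=2k+1$ and $\Delta=8n$. Introduce a new variable $s$. The candidates are $h$, $t$, some \emph{auxiliary} candidates to be chosen later, and $J$ disjoint \emph{copies} of the following set: one candidate for each literal of each of $x_1,\dots,x_n,y_1,\dots,y_n,s$, and one for each clause of $\phi$. A ranking \emph{reads} a literal $\lambda$ as true in a copy if it puts $\lambda$ above $\ol\lambda$ in that copy.

The $x$-literals and the auxiliary candidates are called \emph{anchors}, and all other candidates are \emph{mobile}. Suppose there are $N$ candidates, $r$ of them mobile, and let $H>4\Delta rN$ be even. There are four kinds of arcs.
\begin{description}
\item[Level arcs.] Within each copy, each literal has an arc to every literal of a later variable, in the order $x_1,\dots,x_n,y_1,\dots,y_n,s$. These arcs have an even weight $L$ that exceeds the total weight of all arcs of the other three kinds.
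\item[Logic arcs.] Within each copy, if $c$ is the candidate for clause $\psi$, there are arcs $\lambda\to c$ and $c\to\ol\lambda$ of weight $2H$ for each of the four literals $\lambda$ of $\psi\vee\ol s$. Each copy also has arcs $s\to t$ and $t\to\ol s$ of weight $H$.
\item[Light arcs.] Each of $h$ and $t$ has an arc of weight $3\Delta$ to every candidate outside $\{h,t\}$.
\item[Extra arcs.] These are arbitrary between anchors. On each pair that includes a mobile candidate, their total weight is at most $\Delta$.
\end{description}

We say that the extra arcs between anchors \emph{pin} an assignment $\alpha$ to the $x$-variables if two conditions hold. First, some ranking of the anchors violates none of these arcs and no level arc, and reads $\alpha$ in every copy. Second, every ranking of the anchors that fails to read $\alpha$ in some copy pays at least $(J+1)H$ on these arcs.

\begin{lemma}\label{lem:kemeny}
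\begin{enumerate}
\item If $\Phi$ is false and at most $k$ candidates are deleted, then $t$ is not a winner, and $h$ is the unique winner unless it was deleted.
\item If the extra arcs between anchors pin a witness and $t$ beats $h$, then $t$ is the unique winner.
\end{enumerate}
\end{lemma}

\begin{proof}
The level arcs are acyclic, so no consensus violates one. Call the light arcs, together with the extra arcs that touch a mobile candidate, \emph{small}. Their total weight is at most $4\Delta rN<H$.

Consider a ranking that violates no level arc, and a clause candidate $c$ in a copy with no deletions. Both arcs for a literal $\lambda$ are respected only if $\lambda>c>\ol\lambda$. This can hold for at most one of the four literals, and only for a true one. So the logic arcs at $c$ cost at least $6H$, and at least $8H$ if $\psi\vee\ol s$ is false. They cost exactly $6H$ if $c$ lies between a true literal of $\psi\vee\ol s$ and its negation.

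(1) Suppose that a consensus puts $t$ first. At least $k+1$ copies have no deleted candidate, and we call these copies intact. Each intact copy pays at least $(6m+1)H$ on logic arcs, since $s\to t$ is violated. Extend the $x$-assignment read in each intact copy to a satisfying assignment of $\phi$.

Remove $t$ and the mobile candidates of the intact copies from the ranking. Append at the bottom the $y$-literals of these copies, in level order and according to the chosen assignments. Then append all their candidates $s$, then $t$, and then all their candidates $\ol s$. Finally, insert each removed clause candidate directly below one of its true literals.

The new ranking violates no level arc and keeps the order of the anchors. Each intact copy now pays $6mH$ on logic arcs. In each of the at most $k$ other copies, the only logic arc that can be newly violated is $t\to\ol s$. So the cost changes by less than $-(k+1)H+kH+H=0$, a contradiction.

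Now suppose that $h$ is present and that a consensus starts with some $c\notin\{h,t\}$. Moving $h$ to the top saves at least $2\Delta$ on the pair $\{h,c\}$, loses at most $\Delta$ on $\{h,t\}$, and loses nothing elsewhere. This is again a contradiction.

(2) Let $\alpha$ be the pinned witness. Start with $t$ and $h$, followed by the ranking of the anchors from the definition of pinning. Then for each copy list the $y$-literals in level order, $\ol s$, the clause candidates, and $s$. This ranking costs less than $J(6m+1)H+H$.

A consensus pays at least $6mJH$ on the logic arcs at clause candidates, so it must read $\alpha$ in every copy. A copy in which $s$ is true then has a false clause and pays at least $(6m+2)H$. A copy in which $s$ is false pays at least $(6m+1)H$, of which at least $H$ is at $t$. Hence $s$ is false in every copy. If $t$ were not first, moving it to the top would make its logic arcs cost exactly $H$ per copy, which is no increase. The move would strictly reduce the cost of the small arcs, because their net weight from $t$ to each other candidate is positive. So $t$ is first in every consensus.
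\end{proof}

\begin{theorem}\label{thm:kemeny}
For Kemeny elections, a candidate gadget and a voter gadget are computable in polynomial time.
\end{theorem}

\begin{proof}
\emph{Candidate gadget.} Take $k=2n+1$. The auxiliary candidates form the set $O$, which has one candidate $u_\lambda$ for each $x$-literal $\lambda$. The extra arcs are $t\to h$, of weight $2$, and $\lambda\to u_\lambda$ and $u_\lambda\to\ol\lambda$ in every copy, of weight $(J+1)H$. Let $F$ consist of all candidates outside $O\cup\{t\}$. Lemma~\ref{lem:kemeny}(1) gives (C2).

Given a witness $\alpha$, let $X$ contain the $u_\lambda$ with $\lambda$ true. With auxiliary set $X$, the extra arcs pin $\alpha$. For the first condition, go through $x_1,\dots,x_n$ and list all copies of the true literal $\lambda$, then $u_\lambda$, and then all copies of $\ol\lambda$. For the second, $\ol\lambda>\lambda$ violates an arc at $u_\lambda$. So (C1) follows from Lemma~\ref{lem:kemeny}(2).

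Add $p$ with arcs of weight $2$ to all of $O\cup\{t\}$. Then add an arc from each member of $F$ to $p$, with an even weight exceeding the total weight of all previous arcs. In a subset meeting $F$, any ranking with $p$ last is cheaper than any ranking with $p$ first. This gives (C3).

\emph{Voter gadget.} Take $k=0$, so that $J=1$. For each $x$-literal $\lambda$, form a list $K_\lambda$ of $W$ auxiliary candidates, then $\lambda$, and then $W$ further auxiliary candidates. Give each member of the list an extra arc of weight $2H$ to the next. Since $r$ does not depend on $W$ and $N$ is linear in $W$, we can choose polynomially bounded $W$ and $H$ with $W^2\ge2H$. Choose $L$ large enough to allow further extra arcs of total weight $\Delta$ on every pair.

Let $V_0$ realize the arcs specified so far. No arc enters $h$, so we may assume that exactly half of $V_0$ ranks $h$ first. Adding or deleting a vote amounts to putting an extra arc of weight $1$ on every pair. So Lemma~\ref{lem:kemeny}(1) has the following consequence.
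\begin{quote}
$(*)$ If $\Phi$ is false, then $h$ is the unique winner after any $\Delta$ or fewer additions and deletions of votes are applied to $V_0$.
\end{quote}

Let $R$ be the vote
\[
t>K_{x_1}>K_{\ol{x_1}}>\dots>K_{x_n}>K_{\ol{x_n}}>\cdots>h.
\]
For an assignment $\alpha$, obtain $R_\alpha$ from $R$ by exchanging $K_{x_i}$ and $K_{\ol{x_i}}$ for each false $x_i$. The arcs of $R_\alpha$ and the arcs along the lists together pin $\alpha$. Indeed, $R_\alpha$ itself gives the first condition. For the second, suppose that $\ol\lambda>\lambda$ for a true literal $\lambda$. Either an arc along a list is violated, or the first $W$ members of $K_{\ol\lambda}$ are above the last $W$ members of $K_\lambda$, which violates $W^2$ arcs of $R_\alpha$. Also, $t$ ties $h$ in $V_0$ and is above $h$ in $R_\alpha$. So Lemma~\ref{lem:kemeny}(2) gives the following.
\begin{quote}
$(**)$ If $\alpha$ is a witness, then $t$ is the unique winner of $V_0$ plus the vote $R_\alpha$.
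\end{quote}

Let $O$ have one voter for each $x$-literal. The voter for $x_i$ votes $R$, and the voter for $\ol{x_i}$ votes $R$ with $K_{x_i}$ and $K_{\ol{x_i}}$ exchanged. Let $V$ consist of $V_0$, $O$, and $n-1$ copies of the reverse of $R$. Append a new candidate $g$ to the bottom of all these votes, and take $B$ as in Observation~\ref{obs:count}. The observation applies, since $|V|>4n$ and $(|V|-n-1)/2$ voters of $V$ rank $h$ first.

In $V-Y$, and in each electorate of (V2), everybody beats $g$. So $g$ is last in every consensus and can be ignored. These electorates differ from $V_0$ by at most $7n$ additions and deletions, so $(*)$ gives (V2). For (V1), take a witness $\alpha$ and let $Y$ contain the voters for its false literals. The other $n$ voters of $O$ and the $n-1$ reversed votes together have the same margins as the single vote $R_\alpha$. So $(**)$ applies.
\end{proof}

The same construction handles two other attacks. In \emph{manipulation}, a given number of additional voters choose their votes freely. In \emph{bribery}, up to a given number of existing votes may be replaced. Both problems are in \sigmatwo, for the same reason as control.

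\begin{theorem}\label{thm:manip}
Constructive and destructive Kemeny manipulation and bribery are \sigmatwo-complete in both winner models, even with one manipulator or with a limit of one bribed voter.
\end{theorem}

\begin{proof}
For manipulation, let $V_0$ be the nonmanipulators. For bribery, use $V_0$ plus the vote $R$. If $\Phi$ has a witness $\alpha$, then casting $R_\alpha$, or replacing $R$ by $R_\alpha$, makes $t$ the unique winner by $(**)$. If $\Phi$ is false, every attack leaves $h$ the unique winner by $(*)$.
\end{proof}

\subsection{Young and Dodgson}

For Young, partition of voters is the delicate case. The chair can choose parts that look nothing like the whole electorate, so we need to bound the scores in every set of voters.

\begin{theorem}\label{thm:young}
For Young elections, a candidate gadget and a voter gadget are computable in polynomial time.
\end{theorem}

For Dodgson, a weak Condorcet winner can lose. We construct one whose score is determined by a covering problem. This gives both the candidate gadget and the two exceptional cases of Theorem~\ref{thm:main}.

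\begin{theorem}\label{thm:dodgson}
For Dodgson elections, a candidate gadget and a voter gadget are computable in polynomial time. Moreover, Dodgson-DCPC-TP and Dodgson-DCRPC-TP are \sigmatwo-hard in the nonunique-winner model.
\end{theorem}

Both theorems are proved in the appendix. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:easy}, Lemmas~\ref{lem:cand} and~\ref{lem:voter}, and Theorems~\ref{thm:kemeny}, \ref{thm:young}, and~\ref{thm:dodgson}.

\section{Future Work}

Theorem~\ref{thm:manip} uses the fact that a Kemeny consensus responds to all pairwise comparisons in a vote. We do not know whether manipulation is also \sigmatwo-complete for Young and Dodgson. Our constructions use polynomially many voters, and in view of~\cite{peters,madarasi} it is natural to ask which of the Kemeny candidate control problems remain \sigmatwo-complete with only three.

\appendix
\section{Appendix}

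\subsection{Young}

We use candidates to impose packing constraints on supporting sets, an idea from Rothe, Spakowski, and Vogel~\cite{rsv} that also underlies the Young results in~\cite{fhhn}. Both gadgets are built from one base election.

\subsubsection{The Base Election}

Put $W=4n+2$. The voters $V$ are divided into \emph{minus} voters $V^-$, who rank $h$ above $t$, and \emph{plus} voters $V^+$, who rank $t$ above $h$.
\begin{itemize}
\item The minus voters include a set $I_\lambda$ of $W$ voters for each of the $4n$ literals $\lambda$, and a set $Q$ of $W/2$ voters.
\item The plus voters include $w_1,w_2,w_3$, a voter $o_\lambda$ for each $x$-literal $\lambda$, and $4nW+W/2$ spare voters.
\item Let $N$ be the number of voters listed so far. Each side has $5N$ further \emph{padding} voters.
\end{itemize}
Thus $|V|=11N$ and $|V^+|=|V^-|+2n+3$.

A candidate $e^-$ is ranked above both $h$ and $t$ by the minus voters, and below both by the plus voters. There is also a set $E$ of \emph{constraint candidates}. Each of these is specified by sets $S^-_h\subseteq S^-_t\subseteq V^-$ and $S^+_h\subseteq S^+_t\subseteq V^+$. For $c\in\{h,t\}$, it is ranked above $c$ by exactly the voters in
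\[
(V^+-S^+_c)\cup S^-_c.
\]
The inclusions make this consistent with each voter's order of $h$ and $t$. The members of $E$ are as follows.
\begin{enumerate}
\item One candidate $e^+$ with $S^-_t=Q$ and the other three sets empty.
\item For each variable $z$, each $v\in I_z$, and each $v'\in I_{\ol z}$, one candidate with $S^-_h=S^-_t=\{v,v'\}$ and $S^+_h=S^+_t=\{w_1\}$.
\item For each literal $\lambda$ and each $v\in I_\lambda$, one candidate with $S^-_h=S^-_t=\{v\}$ and $S^+_h=S^+_t=\{w_2\}$.
\item For each $x$-literal $\lambda$ and each $v\in I_\lambda$, one candidate with $S^-_h=S^-_t=\{v\}$ and $S^+_h=S^+_t=\{o_\lambda\}$.
\item For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ and each choice of $v_i\in I_{\ol{\lambda_i}}$ for $i=1,2,3$, one candidate with $S^-_h=S^-_t=\{v_1,v_2,v_3\}$, $S^+_h=\{w_1,w_2\}$, and $S^+_t=\{w_1,w_2,w_3\}$.
\end{enumerate}

Call a set of voters \emph{balanced} if it has equally many plus and minus voters. The candidates $e^+$ and $e^-$ force every set supporting $h$ or $t$ to be balanced, and $h$ ties $t$ on a balanced set. So $U$ supports $c\in\{h,t\}$ if and only if $U$ is balanced and
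\begin{equation}\label{eq:support}
|U\cap S^-_c|\le|U\cap S^+_c|\quad\text{for every constraint candidate.}
\end{equation}

An $x$-literal $\lambda$ can be \emph{blocked} in two ways. We can delete $o_\lambda$, or we can add a constraint candidate $u_\lambda$ with $S^-_h=S^-_t=I_\lambda$ and $S^+_h=S^+_t=\emptyset$. In both cases every set supporting $h$ or $t$ avoids $I_\lambda$.

\begin{lemma}\label{lem:young}
\begin{enumerate}
\item Let $\Phi$ be false. Add any set of candidates $u_\lambda$ and delete at most $2n$ voters. Then $\score(h)>\score(t)$ and $\score(h)\ge10N-4n$.
\item Block exactly the false literals of a witness, and make no other change. Then $\score(t)>\score(h)\ge10N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $N'\ge5N-2n$ minus padding voters remain. If $w_1$ and $w_2$ both remain, let $q$ be the number of variables that have an unblocked literal. Otherwise let $q=0$. By constraints 1--4 and the candidates $u_\lambda$, a set supporting $t$ has at most $N'+qW$ minus voters.

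Choose an $x$-assignment that makes an unblocked literal of $x_i$ true whenever there is one, and extend it to satisfy $\phi$. Take all remaining voters from the minus padding and from $Q$. If $q>0$, also take all remaining voters from the $q$ sets $I_\lambda$ with $\lambda$ true and unblocked. This gives at least $N'+qW+W/2-2n>N'+qW$ minus voters. Add all remaining $w_i$ and $o_\lambda$, and then further plus voters until the set is balanced. This is possible because we have taken more than $2n+3$ minus voters, and more than $|V^-|$ plus voters remain. The resulting set satisfies~\eqref{eq:support} for $h$. In particular, constraint~5 holds because no clause has three false literals.

(2) Take the minus padding, the sets $I_\lambda$ for the true literals of the witness, and $I_{y_1},\dots,I_{y_n}$, and balance as before. This set supports $t$ and has $5N+2nW$ minus voters.

A set supporting $h$ meets at most one of $I_z$ and $I_{\ol z}$ for each variable $z$. If it met one for every variable, the corresponding literals would extend the witness and, by constraint~5, satisfy $\phi$. So it has at most $5N+(2n-1)W+W/2$ minus voters. Finally, the padding alone supports $h$.
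\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:young}: The Candidate Gadget}

Let $O$ be the set of all $2n$ candidates $u_\lambda$, and add two more candidates $j$ and $p$. Every nonpadding vote ends with $j>p$. The padding votes have the following form, where $p$ occupies one of the two bracketed positions:
\begin{align*}
\text{plus:}\quad &E>[p]>O>t>h>j>e^->[p],\\
\text{minus:}\quad &e^->h>[p]>t>j>E>O>[p].
\end{align*}
On each side, divide the padding into five groups of $N$ voters. Groups 1, 2, and 3 put $p$ in the upper position, and groups 4 and 5 put $p$ last. In addition, groups 1 and 2 move $j$ to the top.

First ignore $p$. Only $4N$ voters rank $j$ above $h$ or $t$. Without $j$, both $h$ and $t$ have score at least $10N$, because the padding supports them. So $j$ does not change their scores. The score of $j$ is at most $8N$. Each member of $E\cup O\cup\{e^-\}$ is above $j$ in at most $3N+N$ votes, and so also has score at most $8N$.

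Now replace each member of $E\cup\{e^-,j,h\}$ by $2n+2$ copies, which are consecutive and in the same order in every vote. Let $F$ be the set of all these copies, and let $h$ denote the first copy of $h$. After at most $2n+1$ deletions, each of the replaced candidates still has a copy. Its first remaining copy has the score that the original would have, and its later copies have score $0$. So Lemma~\ref{lem:young}(2) gives (C1) and Lemma~\ref{lem:young}(1) gives (C2). If $t$ is among the deleted candidates, we only need the bounds $10N$ and $8N$ above.

For (C3), note that $p$ is above each member of $O\cup\{t\}$ in $6N$ of the $11N$ votes, and above each member of $F$ in at most $3N$ votes. So in a subset that meets $F$, the score of $p$ is at most $6N$. If the subset contains a copy of $j$, then one candidate is first in at least $4N$ votes. If not, one candidate is first in all $5N$ padding votes of some side: the plus side if the subset contains a copy of a member of $E$, and the minus side otherwise. In each case that candidate has score at least $8N$, so $p$ does not win. \qed

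\subsubsection{Proof of Theorem~\ref{thm:young}: The Voter Gadget}

Return to the base election, without $j$, $p$, or any $u_\lambda$, and let $O$ be the set of voters $o_\lambda$. Append new candidates $g'>g''>g$ to the bottom of every vote in $V$. Let $B$ consist of
\begin{itemize}
\item $2n$ voters voting $(g'>g>h>\cdots>t)$, and
\item $2n$ voters voting $(g''>g>h>\cdots>t)$.
\end{itemize}

We remove the remaining candidates from contention by the cloning trick of~\cite{rsv}. Number the voters of $V\cup B$ from $1$ to $\nu$. Replace each candidate $e\notin\{h,t,g\}$ by clones $e^1,\dots,e^\nu$, which voter $i$ ranks consecutively as $e^i>e^{i+1}>\dots>e^{i-1}$, with indices modulo $\nu$. Only voter $i$ ranks $e^i$ above $e^{i-1}$. So every clone has score at most $2$ in every set of voters. The scores of $h$, $t$, and $g$ are unchanged, and we compute them without the clones.

Let $U\subseteq V\cup B$, and put $a=|U\cap V|$ and $b=|U\cap B|$. The scores in $U$ have the following properties.
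\begin{enumerate}
\item[(i)] We have $\score(g)\le b$, with equality if $B\subseteq U$. Indeed, each voter of $V$ ranks both $g'$ and $g''$ above $g$, and each voter of $B$ ranks one of them above $g$. So a set supporting $g$ avoids $V$. The set $B$ itself supports $g$.
\item[(ii)] The score of $t$ depends only on $U\cap V$. Indeed, each voter of $B$ ranks both $e^+$ and $e^-$ above $t$, and each voter of $V$ ranks at least one of them above $t$. So a set supporting $t$ avoids $B$.
\item[(iii)] We have $2\min(a,b)\le\score(h)\le2a$. Any set with equally many voters from $V$ and $B$ supports $h$, and only the voters of $V$ rank $h$ above $g$.
\item[(iv)] If $b\ge2$ and $\score(t)>0$, then $\score(h)>\score(t)$. To see this, let $U'\subseteq U$ be a largest set supporting $t$. It is balanced, has at least two voters, and violates each inequality~\eqref{eq:support} for $h$ by at most $1$. So in $U'$ the margins of $h$ are at least $-2$, and those over $g,g',g''$ are at least $2$. Adding two voters of $U\cap B$ gives a larger set that supports $h$.
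\end{enumerate}

For (V1), let $Y$ contain the $o_\lambda$ for the false literals of a witness. By Lemma~\ref{lem:young}(2) and (i), $t$ is the unique winner of $V-Y$. In $Y\cup B$, the score of $g$ is $4n$, and every other score is at most $2n$.

For (V2), adding voters cannot lower the score of $h$, and by (ii) adding voters from $B$ does not change the score of $t$. By Lemma~\ref{lem:young}(1), the score of $h$ exceeds that of $t$ and is at least $10N-4n>4n$. By (i), it also exceeds all other scores.

For (V3), note that $|S^-_h|\le|S^+_h|+1$ for every member of $E$. So in $V$ the margin of $h$ over any candidate of the base election is at least $-(2n+3)-2$. The voters of $B$ add $4n>2n+5$ to these margins. Since $|V|>4n$, both $h$ and $t$ beat $g$, $g'$, and $g''$.

For (V4), take a part with $b\ge2n$. By assumption $a\ge2n+1$. Since $b\le4n$, property (iii) gives $\score(h)\ge2\min(2n+1,b)>b$. So $h$ outscores $g$ and all the clones, and by (iv) it outscores $t$. \qed

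\subsection{Dodgson Elections}

As in earlier reductions for Dodgson~\cite{hhr-dodgson,fhhn}, we use \emph{buffer} candidates to make certain swaps expensive. Let $T$ contain one \emph{target} candidate for each of the $2n$ variables and one for each clause. For a literal $\lambda$, let $T_\lambda$ consist of the target for its variable and the targets for the clauses containing $\lambda$. For a set of at most $2n$ literals, the sets $T_\lambda$ cover $T$ if and only if these are the true literals of a satisfying assignment. In both constructions we put
\[
W=4n(|T|+2)\qquad\text{and}\qquad K=2nW+W/2.
\]

\subsubsection{Proof of Theorem~\ref{thm:dodgson}: The Candidate Gadget}

Let $O=\{u_1,\dots,u_n\}$ be $n$ additional targets, and in this construction add $u_i$ to $T_{x_i}$. Put $G=(3n+1)W$ and let $Z=\{z_1,\dots,z_{G+2}\}$ be the buffers. Let $Z_\lambda$ consist of the first $2W$ buffers if $\lambda\in\{x_1,\dots,x_n\}$, and of the first $W$ buffers for every other literal. Put $F=\{h\}\cup T\cup Z$ and $C=F\cup O\cup\{t\}$. The voters, who rank $C\cup\{p\}$, are as follows.

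\begin{description}
\item[Block I] For each literal $\lambda$, the vote $(\cdots>Z-Z_\lambda>T_\lambda>Z_\lambda>h)$ and its reverse.
\item[Block II] The vote $(\cdots>T\cup O>Z>h)$ and its reverse.
\item[Block III] For each requirement ``$d$ needs $r$ votes over $c$'' below, $r-1$ pairs of votes. Write $Z'=Z-\{c,d\}$, let $A$ list the remaining candidates, and let a star denote reversal. Each pair is
\begin{align*}
&(h>Z'>c>d>A),\quad(A^*>c>d>Z'^*>h)&&\text{if }c\ne h,\\
&(h>d>Z'>A),\quad(A^*>Z'^*>h>d)&&\text{if }c=h.
\end{align*}
\end{description}
Each pair in Block~III adds $2$ to the margin of $c$ over $d$ and changes no other margin. The requirements are the following, and all other pairs of candidates are tied.
\begin{enumerate}
\item Candidate $t$ needs $K$ votes over $h$, $W$ votes over each $u_i$, and two votes over each of $z_1,\dots,z_{n+1}$.
\item Each member of $T$, and each buffer after $z_{n+1}$, needs two votes over $t$.
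\item Each buffer needs $G$ votes over $h$ and two votes over each earlier buffer.
\item Each target in $T\cup O$ needs $G$ votes over each buffer.
\item Each member of $O\cup\{t\}$ needs two votes over $p$, and $p$ needs $G|C|^2+1$ votes over each member of $F$.
\end{enumerate}
In particular, $h$ beats $t$ and all buffers, and the candidates in $\{h\}\cup T\cup O$ all tie each other. For $X\subseteq O$, let $\alpha_X$ be the assignment that makes $x_i$ true exactly when $u_i\in X$.

\begin{lemma}\label{lem:dodgson}
If $\Phi$ is false, then $h$ is a winner of every $C'\subseteq C$ that contains $h$. It is the unique winner if $C'$ contains a buffer.
\end{lemma}

\begin{proof}
Let $X=C'\cap O$, and extend $\alpha_X$ to a satisfying assignment. For each true literal $\lambda$, raise $h$ past $T_\lambda$ in the Block~I vote for $\lambda$. Then $h$ has passed every target in $C'$, and so
\[
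\score(h)\le(2n+|X|)W+2n(|T|+1)<K+|X|W<G.
\]
If $t$ is present, its score is at least $K+|X|W$. Each buffer has score at least $G$, and if a buffer is present then so does each target.

Suppose that no buffer is present and that $C'$ has $q$ targets. Then $h$ can pass all of them with $q$ swaps in Block~II. Each target ties $h$ and the other $q-1$ targets, so its score is at least $q$.
\end{proof}

Lemma~\ref{lem:dodgson} gives (C2) when $h$ is not deleted. If $h$ is one of at most $n+1$ deleted candidates, then one of $z_1,\dots,z_{n+1}$ remains. The first remaining buffer is then a Condorcet winner, so $t$ does not win.

For (C1), choose $X$ so that $\alpha_X$ is a witness, and consider $F\cup X\cup\{t\}$. Whenever $t$ needs $r$ votes over a candidate $c$, Block~III has $2(r-1)\ge r$ votes with $c$ directly above $t$. Hence
\[
\score(t)=K+|X|W+2(n+1)<(2n+|X|+1)W\le G.
\]
The buffers and targets have score at least $G$.

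Suppose that $\score(h)<(2n+|X|+1)W$. Passing a target costs $h$ more than $G$ swaps, unless the target is in $T_\lambda$ and the vote is the Block~I vote for $\lambda$. In that case it costs more than $|Z_\lambda|$. So there is a set of literals whose sets $T_\lambda$ cover $T\cup X$, with $\sum|Z_\lambda|\le(2n+|X|)W$. This set contains a literal of every variable, and it contains $x_i$ for every $u_i\in X$. These literals already use up the bound. So the set is an assignment that extends $\alpha_X$ and satisfies $\phi$, a contradiction. Thus $t$ is the unique winner.

For (C3), consider a subset containing $p$ and some $f\in F$. Candidate $f$ needs at most $G$ votes over each of at most $|C|$ rivals, and each such vote costs at most $|C|$ swaps. So $\score(f)\le G|C|^2<\score(p)$. \qed

\subsubsection{Proof of Theorem~\ref{thm:dodgson}: Destructive Partition}

Use the election above, restricted to $C$, with despised candidate $h$. If $\Phi$ is true, then $C_1=F\cup X\cup\{t\}$ eliminates $h$, by (C1). If $\Phi$ is false, then $h$ wins every subelection in which it takes part, by Lemma~\ref{lem:dodgson}. Under TP it therefore reaches the final and is a winner there, for both PC and RPC. \qed

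\subsubsection{Proof of Theorem~\ref{thm:dodgson}: The Voter Gadget}

We use the original sets $T_\lambda\subseteq T$. Put $\Gamma=4n\bigl((2n+1)W+|T|\bigr)+1$. The candidates are $h,t,g,j$, the targets $T$, a set $D=\{d_0,d_1,\dots,d_n\}$, and buffers. In a vote, $[w]$ denotes $w$ new buffers. These are private to that occurrence in that voter's vote, and all other voters list them in ``$\cdots$''. For $S\subseteq T$ and $A\subseteq D$, let $v(S,w,A)$ be the vote
\[
D-A>[\Gamma]>A>t>T-S>[\Gamma]>S>[w]>h>\cdots>g.
\]
The voters of $V$ are as follows.
\begin{description}
\item[Block I] For each $i$ and each $\lambda\in\{x_i,\ol{x_i}\}$, one voter voting $v(T_\lambda,W,\{d_i\})$. These $2n$ voters form $O$.
\item[Block II] For each $y$-literal $\lambda$, $2n+1$ voters voting $v(T_\lambda,W,\emptyset)$.
\item[Block III] One voter voting $v(\emptyset,0,\{d_0\})$.
\item[Block IV] $4n$ voters voting $v(T,(2n+1)W,\emptyset)$.
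\item[Block V] $K$ voters voting $(T>[\Gamma]>h>D>[\Gamma]>t>\cdots>g)$.
\item[Block VI] $2\Gamma$ voters voting $v(\emptyset,0,\emptyset)$, except that $\Gamma$ of them move $j$ to the top.
\item[Block VII] Voters voting $(h>t>j>\cdots>g)$. There are $n$ fewer of these than there are voters in Blocks I--VI together.
\end{description}
Let $B$ consist of $2n$ voters voting $(g>h>t>j>\cdots)$. Observation~\ref{obs:count} applies, so it remains to prove (V2) and the statement about $t$ in (V1).

Let $U=(V-Y)\cup B'$, where $|Y|\le2n$ and $B'\subseteq B$. Let $\mu$ be the number of voters of $U$ in Block~VII or $B$, minus the number in Blocks I--VI. Let $K'$ be the number in Block~V. Then $|\mu|\le3n$, $K-2n\le K'\le K$, and $|U|\ge4\Gamma+2K-3n$. The margins in $U$ are as follows.
\begin{itemize}
\item The margin of $h$ over each member of $T$ is $\mu$. So is the margin of $t$ over each member of $D$.
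\item The margin of $h$ over $t$, and over each member of $D$, is $\mu+2K'>0$.
\item The margin of $t$ over each member of $T$ is $|U|-2K'>0$.
\item The margins of $h$ and $t$ over $j$, $g$, and each buffer are at least $|U|-2\Gamma\ge\Gamma$.
\item The margin of $j$ over each member of $T\cup D$ is at least $\mu+2(\Gamma-2n)\ge\Gamma$.
\end{itemize}
So every candidate other than $h$ and $t$ has score more than $\Gamma/2$.

To prove (V2), let $\Phi$ be false. If $\mu\ge1$, then $h$ is the Condorcet winner, so assume that $\mu\le0$. Then $h$ needs at most $3n/2+1\le2n$ votes over each target, and no other votes. At least $2n$ voters of Block~IV remain, and using them gives
\[
\score(h)\le2n\bigl((2n+1)W+|T|\bigr)<\Gamma/2.
\]
So it suffices to show that $\score(t)>\score(h)$.

Passing $d_0$ costs $t$ more than $\Gamma$ swaps except in the single Block~III vote. For $i\ge1$, passing $d_i$ costs more than $\Gamma$ swaps except in the two Block~I votes for $x_i$ and $\ol{x_i}$. Hence $\score(t)>\Gamma$ if $\mu\le-2$, or if both Block~I voters for some variable are missing.

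In the remaining case $\mu\in\{-1,0\}$, and there is an $x$-assignment all of whose true literals have their Block~I voters in $U$. Extend it to satisfy $\phi$. Every $y$-literal still has a Block~II voter. Since $h$ needs just one vote over each target, the votes for the true literals give $\score(h)\le2n(W+|T|)$. On the other hand, $t$ needs at least $K'$ votes over $h$, and
\[
K'\ge K-2n>2n(W+|T|).
\]
This proves (V2).

For (V1), let $Y$ contain the Block~I voters for the false literals of a witness, and let $U=V-Y$. Then $\mu=0$ and $K'=K$. Candidate $t$ gains the $K+1$ votes it needs over $h$ with one swap each in Block~VII. It gains one vote over each $d_i$ with one swap in Block~I or~III. So
\[
\score(t)\le K+n+2<(2n+1)W<\Gamma/2.
\]
Candidate $h$ must pass every target. Passing a target costs more than $W$ swaps in any vote. It costs more than $(2n+1)W$ unless the vote is a Block~I or Block~II vote for a literal $\lambda$ and the target lies in $T_\lambda$. If $\score(h)\le(2n+1)W$, then at most $2n$ literals with voters in $U$ would cover $T$. They would form a satisfying assignment extending the witness, which is impossible. Hence $t$ is the unique winner of $V-Y$. \qed

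\end{document}
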